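\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{qst}[thm]{Question}
\newtheorem*{mainthm}{Theorem \ref{T:main}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\half}{\tfrac12}
\renewcommand{\arraystretch}{1.3}

\begin{document}
\title{A Short Proof of $Out(F_3)$ Index Realization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pfaff showed that each of the six index lists with sum strictly between $-2$ and $0$ belongs to a fully irreducible outer automorphism of the rank-$3$ free group. We give a short proof that needs no computer. All six lists are realized by graph maps that send each edge to the next one, and the last edge to a path of length two or three.
\end{abstract}

\maketitle

\section{Introduction}

The index list is a conjugacy invariant of a fully irreducible element $\phi$ of $Out(F_r)$, the outer automorphism group of the free group of rank $r$. It is modeled on the list of numbers $1-\frac k2$ attached to the $k$-pronged singularities of a pseudo-Anosov homeomorphism. For surfaces, the Poincar\'e--Hopf formula fixes the sum of the list, and Masur and Smillie \cite{ms93} found which lists occur. For free groups the sum $i(\phi)$ can vary, subject to the inequality $i(\phi)\geq 1-r$ of Gaboriau, Jaeger, Levitt, and Lustig \cite{gjll}. This led Handel and Mosher to the following problem (\cite{hm11}, Question 6).

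\begin{qst}
Among the lists allowed by this inequality, which ones belong to a nongeometric fully irreducible outer automorphism?
\end{qst}

In rank $3$ there are six lists with $0>i(\phi)>1-r$. We reprove the theorem of Pfaff \cite{pf13} that all of them occur.

\begin{mainthm}
For each of the lists $(-\half)$, $(-1)$, $(-\half,-\half)$, $(-\tfrac32)$, $(-\half,-\half,-\half)$, and $(-\half,-1)$, there is a nongeometric fully irreducible $\phi\in Out(F_3)$ with that index list.
\end{mainthm}

The proof in \cite{pf13} takes one list from an earlier paper and gives train track maps for the other five, with edge images of up to more than a hundred edges. It excludes periodic Nielsen paths by computer, and then applies a separately proved full irreducibility criterion. Coulbois and Lustig \cite{cl15a} extended the theorem to every rank $r\geq3$. They compose many auxiliary maps, and control Nielsen paths with the theory of long turns developed in a companion paper \cite{cl15b}.

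Our argument is confined to rank $3$ and uses none of these results. All six of our maps have the form
$$a\mapsto b\mapsto\dots\mapsto z\mapsto W,$$
where $W$ is one of the four words $\bar ba$, $\bar b\bar a$, $\bar b\bar a\bar b$, $b\bar ca$. Full irreducibility is checked by evaluating a cubic polynomial at $\pm1$. In five of the six cases a periodic Nielsen path would give a solution of one equation between infinite words, and this equation fails within its first four letters. The remaining case is a similar computation with a three-letter word.

Several ingredients have earlier sources. The homological test in Lemma \ref{L:homology} goes back to Stallings \cite{s82} and Gersten--Stallings \cite{gs91}. Lemma \ref{L:pairs} is a form of the standard description of Nielsen paths in \cite{bh92}, and following two legal paths under iteration is also the idea behind \cite[Section 3]{pf13} and \cite{cl15b}. Maps that send most edges to single edges were studied for their small stretch factors by Algom-Kfir and Rafi \cite{akr15} and by Hillen \cite{h24}. In particular, the map in row 5 of Table \ref{Tb:maps} comes from \cite{akr15}, and Andrew, Hillen, Lyman, and Pfaff \cite{ahlp} have already shown that it is fully irreducible with index list $(-\half,-\half,-\half)$. The map in row 1 is the inverse of the substitution $1\mapsto12$, $2\mapsto3$, $3\mapsto1$, whose tree is studied by Jullian \cite{j11}. What we add is the choice of six maps that can be verified together, and that verification.

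\section{Definitions and Background}

\noindent\textbf{Train track representatives.}
We follow \cite{bh92}. Let $\Gamma$ be a finite connected graph with $\pi_1(\Gamma)\cong F_r$ and all valences at least three. Let $g\colon\Gamma\to\Gamma$ send vertices to vertices and edges to nontrivial edge paths. A \emph{direction} at a vertex is an oriented edge starting there, and a bar denotes reversal. The map $Dg$ sends a direction $x$ to the first edge of $g(x)$.

A \emph{turn} is an unordered pair of directions at a common vertex. It is \emph{illegal} if some power of $Dg$ identifies the two directions, and \emph{legal} otherwise. A path $\cdots xy\cdots$ \emph{takes} the turn $\{\bar x,y\}$. A path is \emph{legal} if it takes only legal turns. A \emph{ray} is a one-sided infinite edge path.

A homotopy equivalence $g$ that sends each edge to a legal path is a \emph{train track representative} of the outer automorphism $\phi$ it induces. It then sends all legal paths to legal paths. Suppose also that $g$ is \emph{irreducible}, meaning that each edge is crossed by some iterated image of each edge, and that some edge image has more than one edge. By the Perron--Frobenius theorem we may then give the edges lengths and parametrize $g$ so that it stretches every edge uniformly by the same factor $\lambda>1$. We always do so, and call $g$ \emph{expanding}.

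We write $[\gamma]$ for the path obtained by tightening $\gamma$ rel endpoints. A \emph{periodic Nielsen path (pNp)} is a nontrivial tight path $\rho$ with $[g^N(\rho)]=\rho$ for some $N\geq1$. Its endpoints need not be vertices.

An element $\phi\in Out(F_r)$ is \emph{fully irreducible} if the conjugacy class of a nontrivial proper free factor is never $\phi$-periodic. It is \emph{geometric} if it is induced by a homeomorphism of a compact surface with boundary.

\medskip
\noindent\textbf{Ideal Whitehead graphs and index lists.}
We use the definitions of \cite{hm11}, in the form given in \cite[Section 2]{pf13}. Let $\phi$ be nongeometric and fully irreducible, and let $g$ be a train track representative with no pNp. The vertices of the graph $\mathcal{SW}(g;v)$ are the $Dg$-periodic directions at $v$. Two of them are joined if they form a turn taken by $g^k(x)$ for some edge $x$ and some $k\geq1$. The \emph{ideal Whitehead graph} of $\phi$ is the disjoint union of those $\mathcal{SW}(g;v)$ that have at least three vertices; it depends only on $\phi$. The \emph{index list} has an entry $1-\frac k2$ for each component of this graph, where $k$ is the number of vertices of the component.

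\section{Verification Criteria}

\noindent\textbf{Full irreducibility.}
In rank $3$, the action on homology provides a quick test.

\begin{lem}\label{L:homology}
Let $p$ be the characteristic polynomial of $\phi\in Out(F_3)$ acting on $H_1(F_3)=\Z^3$. If $p(1)\neq0$ and $p(-1)\neq0$, then $\phi$ is fully irreducible and nongeometric.
\end{lem}

\begin{proof}
The monic cubic $p$ has constant term $\pm1$, so it has no rational root and is irreducible. No root of unity has degree $3$ over $\mathbb Q$. Hence no positive power of $\phi$ has $\pm1$ as an eigenvalue.

If $\phi^k$ fixed the conjugacy class of a free factor of rank $1$ or $2$, it would preserve a direct summand of $\Z^3$ of that rank. It would then act as $\pm1$ on the summand or on the quotient, which is impossible.

If $\phi$ were induced by a surface homeomorphism, some power would fix the homology class of a boundary curve, so that class would be zero. The surface would then be orientable with one boundary component, and its fundamental group would have even rank.
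\end{proof}

\noindent\textbf{Periodic Nielsen paths.}
Let $g$ be a train track representative. An \emph{illegal pair} is an unordered pair of legal rays whose first edges are distinct and form an illegal turn. An \emph{illegal sequence} is an infinite sequence $P_0,P_1,\dots$ of illegal pairs, in which $P_{k+1}$ is obtained from $P_k$ by applying $g$ to both rays and deleting their longest common initial segment.

\begin{lem}\label{L:pairs}
Let $g$ be an expanding train track representative with a legal turn at every vertex. If $g$ has a pNp, then it has an illegal sequence.
\end{lem}

\begin{proof}
Let $[g^N(\rho)]=\rho$, and cut $\rho$ at its $m$ illegal turns into legal paths $\gamma_0,\dots,\gamma_m$. Since $g$ lengthens legal paths, $m\geq1$.

Suppose that $[g^k(\gamma_0\gamma_1)]$ is legal or trivial for some $k$. This stays true for larger $k$, so we may take $k$ to be a multiple of $N$. Then $\rho=[g^k(\rho)]$ is obtained by tightening a concatenation of $m$ legal paths. It therefore takes at most $m-1$ illegal turns, a contradiction.

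So for every $k\geq0$, neither of $g^k(\bar\gamma_0)$ and $g^k(\gamma_1)$ is an initial segment of the other, and the two separate at an illegal turn. Since there is a legal turn at every vertex, we can extend $\bar\gamma_0$ and $\gamma_1$ to legal rays. These form the first pair of an illegal sequence.
\end{proof}

\section{Main Theorem}

\begin{thm}\label{T:main}
For each of the lists $(-\half)$, $(-1)$, $(-\half,-\half)$, $(-\tfrac32)$, $(-\half,-\half,-\half)$, and $(-\half,-1)$, there is a nongeometric fully irreducible $\phi\in Out(F_3)$ with that index list.
\end{thm}

\begin{proof}
Each row of Table \ref{Tb:maps} specifies a graph $\Gamma$ with $n$ edges $a,b,c,\dots$ and a map $g\colon\Gamma\to\Gamma$. We write $z$ for the last edge, so $z$ is $c$, $d$, or $e$. The map $g$ sends $z$ to the path $W$, and every other edge to the next one in the alphabet.

In rows 1--5 the vertex set is $\Z/(n-2)$. The edges $a,b,c,\dots$ run from $0$ to $1$, from $1$ to $2$, from $2$ to $3$, and so on, and $g$ adds $1$ to each vertex. (For $n=3$ the graph is a rose.) In row 6 there are two vertices $0$ and $1$, both fixed by $g$, and all four edges run from $0$ to $1$. In every row $\Gamma$ is connected, has rank $3$, and has all valences at least three.

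\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|c|c|c}
row & index list & $n$ & $W$ & cycles of $Dg$ & nondegenerate illegal turns\\ \hline
1 & $(-\half)$ & 3 & $\bar ba$ & $(\bar a\,\bar b\,\bar c)$ & $\{a,\bar b\},\ \{b,\bar c\},\ \{\bar a,c\}$\\
2 & $(-1)$ & 3 & $\bar b\bar a\bar b$ & $(b\,c\,\bar b\,\bar c)$ & $\{\bar a,c\},\ \{a,\bar c\}$\\
3 & $(-\half,-\half)$ & 4 & $\bar b\bar a\bar b$ & $(b\,c\,d\,\bar b\,\bar c\,\bar d)$ & $\{\bar a,d\},\ \{a,\bar d\}$\\
4 & $(-\tfrac32)$ & 3 & $\bar b\bar a$ & $(a\,b\,c\,\bar b\,\bar c)$ & $\{\bar a,c\}$\\
5 & $(-\half,-\half,-\half)$ & 5 & $\bar b\bar a$ & $(a\,b\,c\,d\,e\,\bar b\,\bar c\,\bar d\,\bar e)$ & $\{\bar a,e\}$\\
6 & $(-\half,-1)$ & 4 & $b\bar ca$ & $(b\,c\,d)\,(\bar a\,\bar b\,\bar c\,\bar d)$ & $\{a,d\}$
\end{tabular}
\medskip
\caption{The six maps $a\mapsto b\mapsto\dots\mapsto z\mapsto W$.}\label{Tb:maps}
\end{table}

The last two columns are read off from $W$. Indeed, $Dg$ advances each direction by one letter, except that $Dg(z)$ and $Dg(\bar z)$ are the first edges of $W$ and $\overline W$.

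\medskip
\noindent\textbf{Step 1: $g$ is a train track representative.}
The map $g$ is a bijection on vertices, and each edge other than $a$ is the image of an edge. Since $W$ crosses $a$ exactly once, we can solve $g(z)=W$ for $a$, so $a$ too is homotopic rel endpoints to the image of a path. Thus $g$ is onto on $\pi_1$. As $F_3$ is Hopfian, $g$ is a homotopy equivalence. Call the induced outer automorphism $\phi$.

The turns taken by $W$ are
$$\{b,a\}\ \text{(row 1)},\quad \{b,\bar a\},\{a,\bar b\}\ \text{(rows 2, 3)},\quad \{b,\bar a\}\ \text{(rows 4, 5)},\quad \{\bar b,\bar c\},\{c,a\}\ \text{(row 6)}.$$
All are legal, so $g$ is a train track representative. It is irreducible and expanding because $W$ crosses $a$ and has more than one edge.

\medskip
\noindent\textbf{Step 2: $\phi$ is fully irreducible and nongeometric.}
On $1$-chains $g$ acts by a companion matrix. Its characteristic polynomial is $t^n-W(t)$, where $W(t)$ is the signed sum of the letters of $W$ with $a,b,c$ replaced by $1,t,t^2$. The quotient of the $1$-chains by $H_1(\Gamma)$ is the group of $0$-chains with coefficient sum zero. There the characteristic polynomial $q$ is $t+1$ in row 3, $t^2+t+1$ in row 5, $t-1$ in row 6, and $1$ in the other rows. Dividing by $q$ gives the polynomial $p$ of Lemma \ref{L:homology}:
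$$
\begin{array}{c|l|l|r|r}
\text{row} & t^n-W(t)=q\,p & p & p(1) & p(-1)\\ \hline
1 & t^3+t-1 & t^3+t-1 & 1 & -3\\
2 & t^3+2t+1 & t^3+2t+1 & 4 & -2\\
3 & t^4+2t+1 & t^3-t^2+t+1 & 2 & -2\\
4 & t^3+t+1 & t^3+t+1 & 3 & -1\\
5 & t^5+t+1 & t^3-t^2+1 & 1 & -1\\
6 & t^4+t^2-t-1 & t^3+t^2+2t+1 & 5 & -1
\end{array}
$$
None of the values is zero, so the lemma applies.

\medskip
\noindent\textbf{Step 3: $g$ has no pNp.}
By Lemma \ref{L:pairs}, it suffices to derive a contradiction from an illegal sequence $P_0,P_1,\dots$.

\smallskip
\emph{Row 1.} The map $Dg$ sends $\{a,\bar b\}$ to $\{b,\bar c\}$, and $\{b,\bar c\}$ to $\{\bar a,c\}$. So some $P_k$ has the form $\{\bar au,\,cw\}$, for rays $u$ and $w$. We have
$$g^3(\bar a)=\bar ab,\qquad g^3(c)=\bar abc.$$
No $g^3$-image of a direction begins with $c$, so $P_{k+3}=\{g^3(u),\,c\,g^3(w)\}$. This pair is illegal, so $g^3(u)$ begins with $\bar a$. Hence \emph{$u$ begins with $\bar a$ or $c$}, and in both cases $g^3(u)$ begins with $\bar ab$. Thus $P_{k+3}=\{\bar au',\,cw'\}$, where $u'$ begins with $b$. But the same argument, applied to $P_{k+3}$, shows that $u'$ begins with $\bar a$ or $c$.

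\smallskip
\emph{Rows 2--6.} Let $x=\bar a$ in rows 2--5, and let $x=a$ in row 6. Then $\{x,z\}$ is the only nondegenerate illegal turn containing $x$, and $x$ is not in the image of $Dg$. Moreover,
$$g(z)=g(x)\,\tau\,x\,\omega,$$
where $\omega=\bar b$ in rows 2 and 3, $\tau=\bar c$ in row 6, and otherwise $\tau$ and $\omega$ are empty.

We may assume that $P_0$ starts with the turn $\{x,z\}$. In rows 4--6 there is no other choice. In rows 2 and 3, the graph automorphism that reverses every edge commutes with $g$, since $W$ is a palindrome, and it exchanges the two illegal turns.

Suppose that $P_k=\{xu_k,\,zw_k\}$. Applying $g$ and deleting $g(x)$ leaves the two rays
$$g(u_k)\qquad\text{and}\qquad\tau\,x\,\omega\,g(w_k).$$
In row 6 the direction $\bar c$ lies in no nondegenerate illegal turn. So $g(u_k)$ must also begin with $\bar c$, and $u_k$ begins with the edge $\bar b$, whose whole image is $\bar c$. In every row, therefore, $g(u_k)=\tau\,g(u')$ for some ray $u'$. Now $g(u')$ cannot begin with $x$. So the common initial segment ends here, and $g(u')$ must begin with $z$. By induction, $P_k=\{xu_k,\,zw_k\}$ for all $k$, where
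$$u_{k+1}=\omega\,g(w_k)\qquad\text{and}\qquad g(u_k)=\tau\,z\,w_{k+1}.$$
Eliminating $u_{k+1}$ gives
\begin{equation}\label{E:key}
g(\omega)\,g^2(w_k)=\tau\,z\,w_{k+2}\qquad\text{for all }k\geq0.
\end{equation}

In rows 2 and 3, the left side of \eqref{E:key} begins with $\bar c$ and the right side with $z$, a contradiction.

In rows 4--6 the equation reads $g^2(w_k)=\tau zw_{k+2}$. Here $Dg^2$ identifies only $x$ and $z$, so any other direction is determined by the first edge of its $g^2$-image. We can thus read off the first few edges of all the $w_k$ simultaneously, one edge at a time.
\begin{itemize}
\item In row 4, $g^2(a)=c$ and $g^2(\bar b)=ab$. The right side begins with $c$, so every $w_k$ begins with $a$. The right side then begins with $ca$, so every $w_k$ begins with $a\bar b$. Now \eqref{E:key} says $cab\cdots=ca\bar b\cdots$.
\item In row 5, $g^2(c)=e$, $g^2(a)=c$, and $g^2(\bar d)=ab$. In the same way, every $w_k$ begins with $c$, hence with $ca$, hence with $ca\bar d$. Now \eqref{E:key} says $ecab\cdots=eca\bar d\cdots$.
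\item In row 6, $g^2(\bar a)=\bar c$, $g^2(b)=d$, and $g^2(\bar c)=\bar ac\bar b$. The right side begins with $\bar cd$, so every $w_k$ begins with $\bar ab$, hence with $\bar ab\bar c$. Now \eqref{E:key} says $\bar cd\bar ac\cdots=\bar cd\bar ab\cdots$.
\end{itemize}
Each of these equations is false, so $g$ has no pNp.

\medskip
\noindent\textbf{Step 4: the index lists.}
From the cycles in Table \ref{Tb:maps}, the numbers of periodic directions at the vertices of $\Gamma$ are, row by row,
$$(3),\qquad(4),\qquad(3,3),\qquad(5),\qquad(3,3,3),\qquad(3,4).$$
Replacing each number $k$ by $1-\frac k2$ gives the six lists. It remains only to see that each $\mathcal{SW}(g;v)$ is connected.

The set of turns taken by iterated edge images is $Dg$-invariant, and $W$ takes a turn in each $g$-orbit of vertices. Iterating these turns shows that each $\mathcal{SW}(g;v)$ has an edge. Also, the first return of $Dg$ to $v$ is an automorphism of $\mathcal{SW}(g;v)$ that permutes its vertices in a single cycle. This forces connectedness when the number of vertices is a prime, here $3$ or $5$. In the two cases with four vertices, there is an edge joining consecutive directions of the cycle, which again forces connectedness. That edge is $Dg\{b,\bar a\}=\{c,\bar b\}$ in row 2, and $\{\bar b,\bar c\}$ in row 6.
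\end{proof}

\end{document}
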